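\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scC}{\mathcal{C}}
\newcommand{\scD}{\mathcal{D}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sing}{\mathrm{sing}}

\title{A Torelli theorem for Fukaya categories\\
of weighted homogeneous singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

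\begin{document}
\maketitle

\begin{abstract}
We show that the derived Fukaya category of a weighted homogeneous
singularity determines its weights, in any number of variables,
and that the transpose of an invertible polynomial is the only weighted
homogeneous singularity, up to deformation and suspension, which can be its mirror.
Both results come from a formula for the Hochschild homology
of the Fukaya category with coefficients in the powers of the Serre functor.
\end{abstract}

\section{Introduction} \label{sc:introduction}

Let $q_1, \dots, q_n$ be rational numbers with $0 < q_i \le 1/2$.
A {\em weighted homogeneous singularity} with these weights is a polynomial
$f \in \bC[x_1, \dots, x_n]$ which is homogeneous of degree one for
$\deg x_i = q_i$ and has an isolated critical point at the origin.
By Saito \cite{Saito}, the bound $q_i \le 1/2$ can always be achieved by a
change of coordinates, and the weights are then determined by the germ of $f$.
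The weights smaller than $1/2$, counted with multiplicity, will be called
the {\em reduced weights}.
They do not change under the {\em suspension} $f \mapsto f + y^2$.

A distinguished basis of vanishing cycles of a Morsification of $f$
gives a $\bZ$-graded directed $A_\infty$-category $\Fuk f$ over $\bC$,
whose derived category is independent of all choices \cite{Seidel_PL}.
In this paper, an {\em equivalence} of derived categories always means one
which is induced by a quasi-equivalence of the natural enhancements,
that is, a Morita equivalence.

An {\em invertible polynomial} $W$ is a disconnected sum of
chains $x_1^{a_1} x_2 + \dots + x_{s-1}^{a_{s-1}} x_s + x_s^{a_s}$ and
loops $x_1^{a_1} x_2 + \dots + x_s^{a_s} x_1$ with $a_i \ge 2$
\cite{Kreuzer-Skarke}.
Transposing its matrix of exponents gives another invertible polynomial $W^*$.
We write $D^b_\sing(R)$ for the stable derived category of
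$R = \bC[x_1, \dots, x_n]/(W)$ with its maximal grading.
Homological mirror symmetry for singularities is the following statement:

\begin{conjecture} \label{conj:mirror}
The categories $D^b_\sing(R)$ and $D^b \Fuk W^*$ are equivalent.
\end{conjecture}

Futaki and Ueda proved it for Brieskorn--Pham singularities \cite{FU_BP}
and for disconnected sums of types $A$ and $D$ \cite{FU_D},
and Habermann and Smith \cite{HS} proved it for $n = 2$.
See Polishchuk and Varolgunes \cite{PV} for chains.

Conjecture \ref{conj:mirror} does not say whether the category singles out $W^*$,
or how much of a singularity its Fukaya category remembers in general.
The earlier results in this direction are topological.
Yoshinaga and Suzuki showed that the characteristic polynomial of the monodromy
determines the exponents of a Brieskorn--Pham singularity \cite{YS_BP},
and that the topological type determines the weights if $n = 2$ \cite{YS_curve}.
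Saeki \cite{Saeki} extended the latter to $n = 3$.
For the Fukaya category, the answer is the same in all dimensions:

\begin{theorem} \label{th:torelli}
Let $f$ and $g$ be weighted homogeneous singularities,
possibly in different numbers of variables.
Then $D^b \Fuk f \cong D^b \Fuk g$ if and only if
$f$ and $g$ have the same reduced weights.
\end{theorem}

Thus two such singularities have equivalent Fukaya categories exactly when,
after suspensions, they belong to one family of weighted homogeneous singularities.
They are not assumed to be invertible.
The transposition rule of Berglund and H\"ubsch \cite{BH} is also forced:

\begin{theorem} \label{th:mirror}
Let $W$ be an invertible polynomial and $f$ be a weighted homogeneous singularity.
If $D^b_\sing(R) \cong D^b \Fuk f$,
then $f$ has the same reduced weights as $W^*$.
\end{theorem}

The proof of Theorem \ref{th:mirror} does not use any case of
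Conjecture \ref{conj:mirror}.
To describe the invariant behind both theorems, put
$\rho(a) = \lfloor a \rfloor + \lceil a \rceil$ and
$$
 \mu_k(f) = \prod_{i \,:\, k q_i \in \bZ} \left( \frac{1}{q_i} - 1 \right),
 \qquad
 \delta_k(f) = \sum_{i=1}^n \bigl( k - \rho(k q_i) \bigr).
$$
Let $\scS$ be the bimodule which defines the Serre functor.

\begin{theorem} \label{th:trace}
For any weighted homogeneous singularity $f$ and any $k \ge 1$, one has
$$
 \HH_*(\Fuk f, \scS^k) \cong \bC^{\mu_k(f)} [\delta_k(f)]
$$
as graded vector spaces.
\end{theorem}

Let $J$ be the diagonal matrix with entries $\exp(2 \pi \sqrt{-1} q_i)$.
Then $\mu_k$ is the Milnor number of $f$ on the fixed locus of $J^k$, and
$\delta_k - k \sum_i (1 - 2 q_i)$ is twice the age of $J^k$
minus the codimension of this locus.
So Theorem \ref{th:trace} finds the twisted sectors of
Fan, Jarvis and Ruan \cite{FJR}, before taking invariants,
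in the ordinary Fukaya category.
A relation between powers of the Serre functor and
periodic points of the monodromy was proposed by Seidel \cite{Seidel_SH}.

Our proof goes through the isomorphism of Lekili and Ueda \cite{LU} between the
symplectic cohomology of a Milnor fiber and the Hochschild cohomology of its
Fukaya category.
In \cite{LU} and \cite{EL} it serves to compute symplectic cohomology from a mirror,
and we use it in the opposite direction.
Symplectic cohomology sees only the $\bZ/k$-invariant part of
$\HH_*(\Fuk f, \scS^k)$, which may be zero,
and the spectral sequence which computes it has unknown differentials.
Adding many copies of $z^k$ to $f$ removes both difficulties:
the classes we want grow exponentially in number,
while the others stay bounded.

In Section \ref{sc:fuk}, we describe the Fukaya category of $g + z^k$
for an arbitrary isolated singularity $g$.
Sections \ref{sc:hh} and \ref{sc:sh} contain the algebraic and the geometric
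computation of the same symplectic homology.
They are compared in Section \ref{sc:weights},
where Theorems \ref{th:trace} and \ref{th:torelli} are proved.
Theorem \ref{th:mirror} is proved in Section \ref{sc:dbsing},
and Section \ref{sc:examples} gives two applications.

\section{The Fukaya category of $g + z^k$} \label{sc:fuk}

All gradings are cohomological unless stated otherwise,
and tensor products are derived.
We pass to differential graded models whenever it is convenient.
A directed $A_\infty$-category $\scA$ is smooth and proper,
so the linear dual $\scS$ of its diagonal bimodule is invertible.
The trivial extension of $\scA$ by a bimodule $M$ is denoted by $\scA \oplus M$.

Let $g$ be an isolated singularity in $m$ variables
with a distinguished basis $V_1, \dots, V_\mu$ of vanishing cycles.
They form a full subcategory $\scB(g)$ of the Fukaya category of the Milnor fiber,
whose directed subcategory is $\Fuk g$.

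\begin{theorem}[Seidel \cite{Seidel_susp}] \label{th:susp}
There is a quasi-isomorphism $\Fuk(g + y^2) \cong \Fuk g$.
If $g$ is a double suspension, then
$$
 \scB(g) \cong \Fuk g \oplus \scS[1-m].
$$
\end{theorem}

In particular we may always suspend so as to have at least four variables.
For $k \ge 2$, let $\scC_k$ be the directed category with objects $1, \dots, k-1$,
one morphism of degree one from $i$ to $i+1$,
and no other morphisms besides the identities.
It is Morita equivalent to the path algebra of type $A_{k-1}$.

\begin{proposition} \label{pr:TS}
For any isolated singularity $g$,
the category $\Fuk(g + z^k)$ is Morita equivalent to $\Fuk g \otimes \scC_k$.
\end{proposition}

This is a case of a formula conjectured by
Auroux, Katzarkov and Orlov \cite{AKO},
whose partially wrapped version is the K\"unneth theorem of \cite{GPS}.
We include a proof for directed categories,
using the matching cycles of \cite{FU_BP, FU_D}.

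\begin{proof}
By Theorem \ref{th:susp} we may assume that $\scB(g) = \scA \oplus M$,
where $\scA = \Fuk g$ and $M = \scS[1-m]$.
Replace $g$ with a Morsification whose vanishing paths
$\alpha_1, \dots, \alpha_\mu$ start at $0$, are very short,
and lie in the left half-plane.
By the Riemann existence theorem, there is a Morse polynomial $h(z)$ of degree $k$
with simple roots $z_1, \dots, z_k$ and with critical values
$b_1, \dots, b_{k-1}$ lying in this order on the line $\operatorname{Re} = -1$,
such that the vanishing cycle along the segment $[0, b_i]$ is $\{ z_i, z_{i+1} \}$.
The paths $[0, b_i] \cup (b_i + \alpha_j)$, pushed slightly apart,
form a distinguished set of vanishing paths for $g + h$.
Their vanishing cycles $C_{ij}$ in $E = (g+h)^{-1}(0)$ are ordered
first monotonically in $i$, and then by $j$.

The projection $z : E \to \bC$ is a Lefschetz fibration
with fibers $g^{-1}(-h(z))$.
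Let $\alpha_{aj}$ be the lift of $\alpha_j$ under $-h$ starting at $z_a$,
and let $\beta_i$ be the arc from $z_i$ to $z_{i+1}$
which $h$ maps two-to-one onto $[0, b_i]$.
Following the critical values of the projection along the vanishing path of $C_{ij}$
shows that $C_{ij}$ is the matching cycle over
$\alpha_{ij} \cup \beta_i \cup \alpha_{i+1,j}$.
Since $-h(\beta_i)$ lies in the right half-plane and the $b_i$ are ordered,
all the $\alpha_{aj}$ leave the embedded arc $\bigcup_i \beta_i$ on the same side.
Join a base point on the other side to each $z_a$ and continue along $\alpha_{aj}$.
Parallel transport along $\beta_i$ is trivial,
so we obtain a distinguished basis $\Delta_{aj}$
consisting of $k$ copies of $V_1, \dots, V_\mu$.
We reverse the numbering of the roots if necessary,
so that it is ordered by increasing $a$.

Let $P$ be the path category of the quiver $1 \to \dots \to k$,
and $P_+$ be the ideal spanned by the paths of positive length.
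The directed category of the $\Delta_{aj}$ is
$$
 \scD = (\scA \otimes P) \oplus (M \otimes P_+).
$$
By \cite[Proposition 18.21 and Theorem 18.24]{Seidel_PL},
the Fukaya category of $E$ embeds into the twisted complexes over $\scD$,
and $C_{ij}$ goes to a shift of the cone of the identity
$\Delta_{ij} \to \Delta_{i+1,j}$.
This cone is $V_j \otimes S_i$, where $S_i$ is the cone of the arrow $i \to i+1$.
Hence the $\scA$-bimodule of morphisms from the $i'$-th block
$(C_{i'j})_j$ to the $i$-th block is
$$
 \bigl( \scA \otimes P(S_{i'}, S_i) \bigr)
 \oplus \bigl( M \otimes P_+(S_{i'}, S_i) \bigr).
$$
The complex $P(S_{i'}, S_i)$ has one-dimensional cohomology for
$i' \in \{ i, i+1 \}$, and so does $P_+(S_{i'}, S_i)$ for $i' \in \{ i, i-1 \}$.
In all other cases they are acyclic.

Now pass to the directed subcategory.
Each block becomes $\scA$, because $M$ has no morphisms from $V_j$ to $V_{j'}$
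for $j < j'$.
Consecutive blocks are joined by a shift of $\scA$ or of $\scS$,
and there are no morphisms between other blocks.
In a minimal model, an operation with two inputs joining different blocks
therefore has no possible output.
So $\Fuk(g + z^k)$ is the trivial extension of $k-1$ copies of $\scA$
by invertible bimodules between consecutive copies.
Applying a suitable autoequivalence to each copy in turn
makes all of these bimodules equal to $\scA[-1]$,
which gives $\scA \otimes \scC_k$.
\end{proof}

\section{The Hochschild homology of a trivial extension} \label{sc:hh}

For a directed category $\scA$ and $k \ge 1$, put
$$
 H_k(\scA) = \HH_*(\scA, \scS^k),
$$
and write $H_k^i(\scA)$ for its part of degree $i$.
The group $\bZ/k$ acts by rotating the $k$ factors $\scS$.
This graded representation is Morita invariant and satisfies
\begin{equation} \label{eq:kunneth}
 H_k(\scA \otimes \scA') \cong H_k(\scA) \otimes H_k(\scA').
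\end{equation}
The linear dual of the bimodule $\scS^k$ is $\scS^{1-k}$, so that
\begin{equation} \label{eq:dual}
 H_k(\scA)^\vee \cong \HH^*(\scA, \scS^{1-k}).
\end{equation}
In the normalized bar complex of a minimal model,
directedness bounds the number of letters between two consecutive letters from $\scS$.
Hence $H_k(\scA)$ is finite-dimensional and lies in degrees $[-ck, ck]$,
for a constant $c$ independent of $k$.

For the path algebra of type $A_{k-1}$ one has
$\scS^k \cong [k-2]$ as bimodules \cite{MY}. It follows that
\begin{equation} \label{eq:typeA}
 H_k(\scC_k) \cong \bC^{k-1}[k-2].
\end{equation}

\begin{lemma} \label{lm:window}
Fix $\scA$ and $k \ge 1$. Put $\scB = \scA \oplus \scS[1-m]$ and
$$
 a(i) = \dim \bigl( H_k^i(\scA) \otimes \sgn^{m} \bigr)^{\bZ/k},
$$
where $\sgn$ is the sign of a cyclic permutation.
If $m$ is sufficiently large and $|j - km| \le m/2$, then
$$
 \dim \HH^{m-1-j}(\scB) = a \bigl( j - k(m-2) \bigr) + a \bigl( j - k(m-2) - 1 \bigr).
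$$
\end{lemma}

\begin{proof}
Since $\scB \cong \scB^\vee[1-m]$ as a bimodule,
$\HH^{m-1-j}(\scB)$ is dual to the part of degree $j$ of $\HH_*(\scB)$.
The Hochschild complex of $\scB$ splits according to the number $l$
of letters from $M = \scS[1-m]$.
The summand $l = 0$ computes $\HH_*(\scA)$, which lies in degree zero.

For $l \ge 1$ we use the usual description of a square-zero extension.
Let $Z$ be the cyclic bar complex $(M[1] \otimes T(\scA[1]))^{\otimes l}$,
and $t$ be its rotation.
The cohomology of $Z$ is $H_l(\scA) \otimes \sgn^m$
with degrees raised by $l(m-2)$.
The Hochschild chains whose zeroth letter lies in $M$ form a subcomplex $Z[-1]$.
The quotient is $Z$ with one diagonal bimodule inserted,
so it is quasi-isomorphic to $Z$.
The connecting map multiplies the zeroth letter into its right or left neighbor,
and is $1 - t$ up to sign.
Thus the cohomology of this summand consists of two copies of $H^*(Z)^{\bZ/l}$,
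one of them with degrees raised by one.
It lies in degrees $[l(m-2-c),\, l(m-2+c)+1]$.
For large $m$, this interval meets the range $|j - km| \le m/2$ only if $l = k$.
\end{proof}

\section{The symplectic homology of $f + \sum z_a^k + \sum y_b^2$} \label{sc:sh}

Let $g$ be a weighted homogeneous singularity in $m \ge 4$ variables
with weights $w_1, \dots, w_m$, and $F$ be its Milnor fiber.
We write $\SH_j(F) = \SH^{m-1-j}(F)$ for its symplectic homology
with complex coefficients.

\begin{theorem}[Lekili and Ueda {\cite[Section 6]{LU}}] \label{th:LU}
If $\sum_i w_i \ne 1$, then the vanishing cycles split-generate
the Fukaya category of $F$, and $\SH^*(F) \cong \HH^*(\scB(g))$.
\end{theorem}

The boundary of $F$ is the link $\Sigma = g^{-1}(0) \cap S^{2m-1}$.
It carries a contact form whose Reeb flow at time $T$
multiplies the $i$-th variable by $\exp(2 \pi \sqrt{-1} w_i T)$.
Let $\Sigma_T$ be the fixed locus at time $T > 0$,
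and $s(T)$ be the number of $i$ with $w_i T \in \bZ$.
If $T \notin \bZ$, then $g$ vanishes on the fixed subspace
and $\Sigma_T$ is a sphere or empty.
If $T \in \bZ$, then $g$ restricts to an isolated singularity of
Milnor number $\mu_T(g)$ on the fixed subspace, and $\Sigma_T$ is its link.

Along $\Sigma$, the trivial bundle $\bC^m$ is the sum of the contact distribution,
the complex line spanned by the Reeb field, and the normal line of $g^{-1}(0)$.
In the trivialization $dg$,
the flow acts on the normal line by $\exp(2 \pi \sqrt{-1} T)$.
The Robbin--Salamon index of $\Sigma_T$ is therefore
$$
 \iota(T) = \sum_{i=1}^m \rho(w_i T) - \rho(T).
$$
For an integer $k$, this reads
\begin{equation} \label{eq:index}
 \iota(k) = k(m-2) - \delta_k(g).
\end{equation}
The tangent bundle of $F$ is trivial, and the Reeb flow is periodic with
complex linear linearization.
These are the hypotheses of the Morse--Bott spectral sequence:

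\begin{theorem}[Kwon and van Koert {\cite[Theorem 5.4]{KvK}}] \label{th:MB}
There is a spectral sequence converging to $\SH_*(F)$ with the following first page.
One column is $H^*(F)$, with $H^i(F)$ in degree $m-1-i$.
There is a further column for each $T > 0$ with $\Sigma_T \ne \emptyset$,
with $H_i(\Sigma_T)$ in degree $i + \iota(T) - (\dim \Sigma_T - 1)/2$.
\end{theorem}

The column of $T$ lies in degrees $[\iota(T) - s(T),\, \iota(T) + s(T)]$.
Suppose that $T$ is an integer and $s = s(T) \ge 3$.
By \cite{Milnor}, the homology of $\Sigma_T$ lies in degrees
$0$, $s-2$, $s-1$ and $2s-3$.
Both middle groups have dimension equal to the multiplicity $b(T)$ of the
eigenvalue one of the monodromy of the restricted singularity.
We call their elements the {\em middle classes} of $T$.
On the first page they have degrees $\iota(T)$ and $\iota(T) + 1$.

Suppose also that $g$ contains $N \ge 2$ squares.
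Since $\rho(T) \le 4 \lceil T/2 \rceil + 1$, one has
\begin{equation} \label{eq:lower}
 \iota(T) - s(T)
 = \sum_{i=1}^m \bigl( 2 \lceil w_i T \rceil - 1 \bigr) - \rho(T)
 \ge (N-2) \bigl( 2 \lceil T/2 \rceil - 1 \bigr) - 3.
\end{equation}

Now fix a weighted homogeneous singularity $f$ in $n$ variables, and take
\begin{equation} \label{eq:g}
 g = f + z_1^k + \dots + z_r^k + y_1^2 + \dots + y_N^2,
 \qquad m = n + r + N.
\end{equation}

\begin{lemma} \label{lm:growth}
Let $k \ge 3$. There is a constant $C$, depending only on $f$ and $k$,
with the following property.
For every $r \ge 3$, every sufficiently large $N$,
and every $j$ with $|j - km| \le m/2$,
the dimension of $\SH_j(F)$ differs by at most $C$ from
$$
 \begin{cases}
  \mu_k(f) (k-1)^r / k & \text{if } j = \iota(k) \text{ or } j = \iota(k) + 1, \\
  0 & \text{otherwise}.
 \end{cases}
$$
\end{lemma}

\begin{proof}
Only the part of the first page with $|j - km| \le m/2 + 1$ is relevant.
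For large $N$ this excludes $H^*(F)$, which lies in degrees $0$ and $m-1$.
It also excludes all $T > k+1$, for which \eqref{eq:lower} gives the
lower bound $(N-2)(k+1) - 3$.

The periods $T \le k+1$ with $\Sigma_T \ne \emptyset$ lie in
$2\bZ \cup k\bZ \cup \bigcup_i q_i^{-1} \bZ$,
so they belong to a finite set independent of $r$ and $N$.
If $T \notin \bZ$, then the total Betti number of $\Sigma_T$ is two.
If $T$ is an integer other than $k$, then none of the $z_a$ is fixed.
The restricted singularity then has Milnor number $\mu_T(f)$,
and the total Betti number of $\Sigma_T$ is at most $2 \mu_T(f) + 2$.
Hence, apart from the middle classes of $T = k$,
the relevant part of the first page has dimension bounded independently of $r$ and $N$.
The middle classes of $k$ lie in a single column,
so only a bounded number of them can be cancelled by differentials.

It remains to count them.
The monodromy of the restricted singularity at $T = k$ has order dividing $k$,
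so $b(k)$ is the average of the traces of its powers $0, \dots, k-1$.
By the theorem of Sebastiani and Thom \cite{ST},
these traces are products over the summands in \eqref{eq:g}.
Each $z_a^k$ contributes $k-1$ to the zeroth power and $-1$ to the others,
and each fixed square contributes $\pm 1$.
Therefore $|b(k) - \mu_k(f)(k-1)^r/k| \le \mu_k(f)$.
\end{proof}

\section{Weights from the Fukaya category} \label{sc:weights}

\begin{proof}[Proof of Theorem \ref{th:trace}]
Write $H_k = H_k(\Fuk f)$, $\mu_k = \mu_k(f)$ and $\delta_k = \delta_k(f)$.
For $g$ as in \eqref{eq:g} with $N$ large,
Theorems \ref{th:susp} and \ref{th:LU} and Proposition \ref{pr:TS} show that
$\dim \SH_j(F)$ is given by Lemma \ref{lm:window},
applied to the category $\Fuk f \otimes \scC_k^{\otimes r}$.
This category does not depend on $N$.

Suppose first that $k \ge 3$, and take $m$ even.
Let $U$ be the representation $H_k(\scC_k)$ of $\bZ/k$.
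By \eqref{eq:typeA}, it has dimension $k-1$ and lies in degree $2-k$.
Put
$$
 a_r(i) = \dim \bigl( H_k^i \otimes U^{\otimes r} \bigr)^{\bZ/k}.
$$
Fix $i$ and let $j = \iota(k) + \delta_k + i$,
which satisfies $|j - km| \le m/2$ when $N$ is large compared to $r$.
Since $\delta_k(g) = \delta_k + r(k-2)$,
equation \eqref{eq:index} gives $j - k(m-2) = i + r(2-k)$.
Lemmas \ref{lm:window} and \ref{lm:growth}, together with \eqref{eq:kunneth},
now show that
\begin{equation} \label{eq:limit}
 \lim_{r \to \infty} \frac{k \bigl( a_r(i) + a_r(i-1) \bigr)}{(k-1)^r} =
 \begin{cases}
  \mu_k & \text{if } i = -\delta_k \text{ or } i = -\delta_k + 1, \\
  0 & \text{otherwise}.
 \end{cases}
\end{equation}

Let $e$ be the order of the subgroup of $\bZ/k$ which acts on $U$ by scalars.
Every other element has a trace of absolute value less than $k-1$.
As $r$ runs over multiples of $k$, the dimension of $(U^{\otimes r})^{\bZ/k}$
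is therefore asymptotic to $e (k-1)^r / k$.
For $f = x^2$, the space $H_k$ is the trivial representation in degree zero,
and \eqref{eq:limit} gives $e = 1$.

Returning to general $f$, the character formula now gives
$k \, a_r(i) / (k-1)^r \to \dim H_k^i$.
So the left-hand side of \eqref{eq:limit} is $\dim H_k^i + \dim H_k^{i-1}$.
This forces $H_k$ to lie in degree $-\delta_k$ and to have dimension $\mu_k$.

For $k = 1$ and $k = 2$, take $r = 0$.
There are no periods $T < 2$, as all weights are at most $1/2$.
By \eqref{eq:lower}, the periods $T > 2$ contribute in degrees at least $3N - 9$.
The bottom class, the middle classes and the top class of $\Sigma_2$
lie within a bounded distance of $m$, $2m$ and $3m$ respectively.

In the range $|j - 2m| \le m/2 + 1$, the first page thus consists of
the middle classes of $T = 2$, and they all survive.
The restricted singularity is a non-degenerate quadratic form,
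so $b(2)$ is one for one parity of $m$ and zero for the other.
In Lemma \ref{lm:window}, the two parities of $m$ give
the two isotypic parts of $H_2$.
Adding them shows that $H_2$ is one-dimensional in degree $-\delta_2$,
and $\mu_2 = 1$.

In the range $|j - m| \le m/2$, the first page consists of $H^0(F)$ and
$H_0(\Sigma_2)$, so Lemma \ref{lm:window} gives $\dim H_1 \le 1$.
By \eqref{eq:dual}, $H_1$ is dual to $\HH^*(\Fuk f)$, which contains the identity.
Hence $H_1 = \bC$ in degree zero, in agreement with $\mu_1 = 1$ and $\delta_1 = 0$.
\end{proof}

Let $B(a) = a - \rho(a)/2$ be the sawtooth function.
The next lemma is a form of a classical consequence
of the non-vanishing of $L(1, \chi)$.

\begin{lemma} \label{lm:sawtooth}
If $\delta_k(f) = \delta_k(g)$ for all $k \ge 1$,
then $f$ and $g$ have the same reduced weights.
\end{lemma}

\begin{proof}
The weight $1/2$ does not contribute to $\delta_k$.
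For $q \in (0, 1/2) \cap \bQ$, let $c_q$ be the difference of the multiplicities
of $q$ as a weight of $f$ and of $g$. Then
$$
 k \sum_q c_q (1 - 2q) + 2 \sum_q c_q B(kq) = 0
$$
for all $k \ge 1$.
The second sum is bounded, so both sums vanish.
Let $D$ be a common denominator of the weights, and consider the odd function
$\phi(k) = \sum_q c_q \sin(2 \pi k q)$ on $\bZ/D$.
The Fourier series $B(a) = - \sum_{l \ge 1} \sin(2 \pi l a) / (\pi l)$ gives
\begin{equation} \label{eq:series}
 \sum_{l \ge 1} \frac{\phi(lk)}{l} = 0 \qquad \text{for all } k.
\end{equation}

Assume $\phi \ne 0$, and choose $k \in \bZ/D$ with $\phi(k) \ne 0$
whose order $D'$ is as small as possible.
Then $l \mapsto \phi(lk)$ is an odd function on $\bZ/D'$ supported on the units,
so it is a combination $\sum_\chi a_\chi \chi$
of odd Dirichlet characters modulo $D'$.
Applying \eqref{eq:series} to $uk$ gives
$\sum_\chi a_\chi \chi(u) L(1, \chi) = 0$ for every unit $u$.
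Since $L(1, \chi) \ne 0$, all the $a_\chi$ vanish, which is a contradiction.
Hence $\phi = 0$, and the linear independence of the characters of $\bZ/D$
shows that all the $c_q$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:torelli}]
An equivalence preserves the spaces $H_k$.
They are non-zero because $\mu_k \ge 1$,
so Theorem \ref{th:trace} gives $\delta_k(f) = \delta_k(g)$ for all $k$,
and Lemma \ref{lm:sawtooth} applies.

Conversely, by Theorem \ref{th:susp} we may suspend
until $f$ and $g$ have the same weights.
The polynomials with these weights and an isolated critical point
form a Zariski open subset of a vector space,
so $f$ and $g$ are joined by a path in this set.
Homogeneity allows one to use a single Milnor ball along the path.
Morsifications of $f$ and $g$ are therefore deformation equivalent
exact Lefschetz fibrations,
and their derived Fukaya categories are equivalent \cite{Seidel_PL}.
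\end{proof}

\section{The stable derived category of an invertible polynomial} \label{sc:dbsing}

Let $W$ be an invertible polynomial in $n$ variables.
Its maximal grading group $L$ is generated by the degrees $\vec x_i$ of the variables
and $\vec c$ of $W$, subject to the condition that every monomial of $W$
has degree $\vec c$.
Put $\vec x = \vec x_1 + \dots + \vec x_n$.
Let $G_{\max}$ be the group of diagonal symmetries of $W$.
For $\gamma \in G_{\max}$, write $Z_\gamma$ for the set of indices of
the variables moved by $\gamma$, and $W^\gamma$ for the restriction of $W$
to the fixed locus.

The Serre bimodule of $\scD = D^b_\sing(R)$ is $\scS = (-\vec x)[n]$ \cite{FK}.
By Ballard, Favero and Katzarkov \cite[Theorem 5.39]{BFK}, one has
\begin{equation} \label{eq:BFK}
 \HH^t \bigl( \scD, (\ell) \bigr) \cong
 \bigoplus_{\gamma \in G_{\max}} \
 \bigoplus_{2u + |Z_\gamma| = t}
 \Bigl( \Jac(W^\gamma) \prod_{i \in Z_\gamma} x_i^{-1} \Bigr)_{\ell + u \vec c}
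\end{equation}
for $\ell \in L$, where $\Jac$ is the Jacobi ring.
The class in the next lemma comes from the mirror map of
Kreuzer \cite{Kreuzer} and Krawitz \cite{Krawitz}.

\begin{lemma} \label{lm:class}
For every $k \ge 1$, the space $\HH^*(\scD, \scS^{1-k})$ is non-zero
in degree $\delta_k(W^*)$.
\end{lemma}

\begin{proof}
Let $i'$ be the predecessor of $i$ in its chain or loop,
so that $x_{i'}^{a_{i'}} x_i$ is a monomial of $W$.
Quantities indexed by $i'$ are zero if $i$ begins a chain.
The weights of $W^*$ satisfy $a_i q_i^* + q_{i'}^* = 1$. Put
$$
 \theta_i = k q_i^* - \lfloor k q_i^* \rfloor, \qquad
 e_i = a_i \theta_i + \theta_{i'}
  = k - a_i \lfloor k q_i^* \rfloor - \lfloor k q_{i'}^* \rfloor,
$$
and $Z = \{ i \mid \theta_i = 0 \}$.
If $i \in Z$, then $\theta_{i'} = 0$.
So $Z$ is a union of whole loops and of initial segments of chains.

There is a $\gamma \in G_{\max}$ with $Z_\gamma = Z$.
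On a loop in $Z$, take the element $J$ of that loop.
On a segment $\{ 1, \dots, s \}$, take $\gamma_s = \exp(2 \pi \sqrt{-1} / a_s)$
and solve $\gamma_i^{a_i} \gamma_{i+1} = 1$ for $i < s$.
The polynomial $W^\gamma$ is again a sum of chains and loops.

One has $e_i = 0$ for $i \in Z$ and $1 \le e_i \le a_i$ for $i \notin Z$.
Moreover $e_i \le a_i - 1$ if $i$ begins a chain of $W^\gamma$.
Hence $\prod_{i \notin Z} x_i^{e_i - 1}$ belongs to the standard monomial basis
of $\Jac(W^\gamma)$ \cite{Kreuzer}.
The second expression for $e_i$ shows that $\prod_{i=1}^n x_i^{e_i - 1}$ has degree
$(k-1) \vec x + u \vec c$, where $u = - \sum_i \lfloor k q_i^* \rfloor$.
Since $\scS^{1-k} = ((k-1) \vec x)[-(k-1)n]$,
formula \eqref{eq:BFK} gives a non-zero class of degree
$$
 2u + |Z| + (k-1) n = \sum_{i=1}^n \bigl( k - \rho(k q_i^*) \bigr) = \delta_k(W^*),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mirror}]
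By Theorem \ref{th:trace} and \eqref{eq:dual},
the space $\HH^*(\scD, \scS^{1-k})$ is concentrated in degree $\delta_k(f)$.
Lemma \ref{lm:class} gives $\delta_k(f) = \delta_k(W^*)$ for all $k$,
and the theorem follows from Lemma \ref{lm:sawtooth}.
\end{proof}

\section{Dynkin quivers and transposed loops} \label{sc:examples}

By \cite{FU_D}, the Fukaya category of a disconnected sum of polynomials
of types $A$ and $D$ is Morita equivalent to the tensor product of the
corresponding path algebras.
Theorem \ref{th:torelli} classifies these algebras:

\begin{corollary}
Two tensor products of path algebras of types $A_l$ $(l \ge 2)$ and
$D_l$ $(l \ge 4)$ have triangle equivalent derived categories if and only if they
have the same factors after each $D_4$ is replaced by $A_2 \otimes A_2$.
\end{corollary}

\begin{proof}
For algebras over a field, a triangle equivalence of derived categories implies a
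Morita equivalence in our sense \cite{Rickard}.
The reduced weight of $A_l$ is $1/(l+1)$, and those of $D_l$ are
$1/(l-1)$ and $(l-2)/(2l-2)$.
The reduced weights larger than $1/3$ therefore determine the factors $D_l$
with $l \ge 5$.
The remaining weights determine the factors of type $A$,
and $D_4$ has the same weights as $A_2 \otimes A_2$.
\end{proof}

As a second example, consider the loop and its transpose
$$
 f = x^2 y + y^3 z + z^5 x, \qquad f^* = x^2 z + y^3 x + z^5 y,
$$
with weights $\frac{1}{31}(11, 9, 4)$ and $\frac{1}{31}(13, 6, 5)$.
Both have Milnor number $30$,
the same characteristic polynomial $(t^{31} - 1)/(t - 1)$ of the monodromy,
and the same central charge $\sum_i (1 - 2 q_i) = 45/31$.
The spaces $H_1$, $H_2$ and $H_3$ agree as well,
but $\delta_4(f) = 5$ and $\delta_4(f^*) = 7$.
So the fourth power of the Serre functor
distinguishes $D^b \Fuk f$ from $D^b \Fuk f^*$.

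\end{document}
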